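# Min-Max Cycle Cover in Asymmetric Metrics Has No Constant-Factor Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Min-Max Cycle Cover, $k$ vehicles must together visit all $n$ nodes of a metric, each returning to where it started, and the longest tour should be as short as possible. Constant-factor approximations are known when distances are symmetric. They are also known for asymmetric distances when there is one depot or when total length is minimized. We show that the asymmetric min-max problem has no constant-factor approximation unless $\mathsf{P}=\mathsf{NP}$, whether or not depots are prescribed. Unless $\mathsf{NP}$ has randomized quasi-polynomial time algorithms, it has no $(\log n)^{1/2-o(1)}$-approximation. On the positive side, we give a deterministic $O(\log k/\log\log k)$-approximation.

The same reduction rules out a constant factor for asymmetric multi-depot capacitated vehicle routing. It also gives a tight $\Omega(\log n)$ lower bound for minimizing the number of tours of bounded length, even if the bound may be exceeded by any constant factor. The main step is to build a digraph in which short closed walks are nearly confined to prescribed cycles. For this we use lines whose directions come from a weakly neighborly polytope of small volume.

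## 1 Introduction

We study *Min-Max Cycle Cover* (MMCC), the problem of dividing a set of nodes among $k$ vehicles so that the last vehicle is back as early as possible. The input is an integer $k$ and an asymmetric metric $(V,c)$ on $n$ nodes: $c_{u,v}\ge 0$, $c_{u,u}=0$ and $c_{u,v}\le c_{u,w}+c_{w,v}$ for all $u,v,w$. A *tour* is a cyclic sequence of nodes, and its cost $c(K)$ is the sum of the distances between consecutive nodes. A single node is a tour of cost $0$, and different tours may share nodes. We seek at most $k$ tours that cover $V$ and minimize the largest cost. In *Rooted* MMCC we are also given depots $r_1,\dots,r_k\in V$, not necessarily distinct, and tour $i$ must contain $r_i$. These problems are also called the depot-free and multi-depot *min-max multiple TSP*.

For $k=1$ this is Asymmetric TSP (ATSP), which has a constant-factor approximation. So does MMCC for arbitrary $k$ in symmetric metrics. Our main contribution is to show that no constant factor is possible once many vehicles and asymmetric distances are combined. We also give an algorithm, and together the bounds place the best achievable ratio at $(\log n)^{\Theta(1)}$.

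Our lower bounds come from Set Cover. Each set becomes a family of directed cycles, and each element becomes a family of nodes at which these cycles cross. The difficulty is that a vehicle may change cycles at a crossing. We arrange that a vehicle which does so often is unable to get home quickly.

### 1.1 Related Work

Frederickson, Hecht, and Kim [FHK78] treated the case of a common depot by cutting one tour into $k$ pieces. For symmetric metrics, Even et al. [EGK+04] and Arkin, Hassin, and Levin [AHL06] gave constant factors for the related min-max tree and path covers. Xu, Liang, and Lin [XLL15] gave a $(16/3+\epsilon)$-approximation for symmetric MMCC, and a ratio below $3/2$ is NP-hard to achieve (see [YL19]). Symmetric multi-depot capacitated routing has had a constant-factor approximation since the work of Li and Simchi-Levi [LS90]; see [FM25] for recent progress.

Svensson, Tarnawski, and Végh [STV20] gave the first constant factor for ATSP, and Vygen [Vyg26] brought it below $15$. Tour splitting then gives constant factors for the asymmetric min-max and capacitated problems with one depot (see [TV25] for the latter). For several vehicles and the min-sum objective, Khachay, Neznakhina, and Ryzhenko [KNR23] studied covers by a bounded number of cycles, and Christalla and Traub [CT26] gave a constant factor for Asymmetric Multi-Depot TSP. Zhao and Xiao [ZX26] recently gave a constant factor for directed orienteering. We know of no earlier superconstant lower bound or sublogarithmic approximation for asymmetric MMCC.

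Several ideas in our proofs have earlier sources.

- Convexity is used to force paths onto straight lines in Behrend's construction [Beh46] and in Hesse's lower bound for shortcuts [Hes03]. The labeling schemes of Chuzhoy and Khanna [CK09] play a similar role in directed cut problems.
- Squares of polynomials are the classical certificate that a polytope is neighborly. Kalai and Wigderson [KW08] use them in several variables.
- Placing copies of constraints at random to control unintended paths and cycles appears in [AZ06, GL17].
- Our algorithm grows balls as in the sparse covers of Awerbuch and Peleg [AP90].

### 1.2 Results and Techniques

Logarithms are base $2$ unless indicated. All results concern asymmetric metrics.

**Theorem 1.1.** *It is NP-hard to approximate MMCC or Rooted MMCC within any constant factor.*

**Theorem 1.2.** *There is a constant $\beta$ such that neither problem has a polynomial-time $\sqrt{\log n}\,/\,2^{\beta\sqrt{\log\log n}}$-approximation unless $\mathsf{NP}\subseteq\mathsf{BPTIME}(2^{\mathrm{polylog}\,n})$.*

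Two further problems are covered by the same reduction. In *Fleet Minimization* we are given $L$ and must cover $V$ with as few tours of cost at most $L$ as possible. Let $OPT_L$ denote this minimum.

**Theorem 1.3.** *For every constant $\sigma\ge1$ there is $\gamma_\sigma>0$ such that, unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time algorithm covers $V$ with at most $\gamma_\sigma\log n\cdot OPT_L$ tours of cost at most $\sigma L$.*

This is tight up to the constant. Greedy set covering, with the orienteering algorithm of [ZX26] choosing each tour, uses $O(\log n)\cdot OPT_L$ tours of cost at most $L$.

In *Multi-Depot CVRP* the nodes are depots and unit-demand clients, and a capacity $\kappa$ is given. Any number of tours may be used. Each starts and ends at one depot and serves at most $\kappa$ clients. The goal is to serve all clients at minimum total cost.

**Theorem 1.4.** *It is NP-hard to approximate Multi-Depot CVRP within any constant factor.*

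To state the reduction behind these results, consider a Set Cover instance $(U,\mathcal S,a)$, which asks whether $a$ sets of $\mathcal S$ cover $U$. Call it *$B$-bounded* if every set has between $1$ and $B$ elements, every element is in between $1$ and $B$ sets, $a\le|\mathcal S|$, and $|U|\le aB$. The last two conditions exclude only trivial instances.

The reduction uses an auxiliary object called a *table*, which does not depend on the instance.

**Theorem 1.5.** *For all integers $B,C\ge2$ there is a number $\Gamma$ with*
$$\log\Gamma\le C\cdot 2^{O(\sqrt{\log C})}\cdot\log B$$
*and a finite set of tables, depending only on $B$ and $C$. A random table can be drawn in time $\mathrm{poly}(\Gamma)$ and is* good *with probability at least $3/4$.*

*Given a table and a $B$-bounded instance $(U,\mathcal S,a)$, one can compute in time $\mathrm{poly}(\Gamma,|U|)$ positive integers $k,L,\tau$ and an asymmetric metric on $n$ nodes, where $B\le n\le\Gamma(|U|+1)$. The nodes are divided into* hubs *and* clients, *and $k$ is $a$ times the number of hubs. The following hold.*

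1. *If $a$ sets cover $U$, then $V$ is covered by $k$ tours of cost at most $L$, with $a$ of them based at each hub. If the table is good, each of these tours visits at most $6B\tau$ clients.*
2. *Suppose the table is good and every cover of $U$ has at least $ga$ sets, where $g\ge 1$. Let $\mathcal K$ be a collection of tours, each of cost at most $CL$, with $\sum_{K\in\mathcal K}\max\{c(K),L\}\le gkL/2$. Then at least $gk\tau/(8B^2)$ clients lie on no tour of $\mathcal K$.*

The intended tours, which we call tracks, follow lines in a high-dimensional torus. Suppose a closed walk is as long as $C$ tracks. We show that the average of the directions it travels in is then also an average of $C$ directions. We choose the directions so that any $C$ of them lie on a face of their convex hull that contains only a tiny fraction of all directions. The walk is confined to this face. Since crossings are placed at random, it seldom finds a crossing with another track that it can use.

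The dependence of $\Gamma$ on $C$ determines the exponent in Theorem 1.2. Directions on the moment curve would give $\log\Gamma\approx C^2\log B$, and hence the exponent $1/3$. By allowing faces with more than $C$ vertices we can use polynomials in about $\sqrt{\log C}$ variables, which saves almost a factor of $C$.

Our last result is an algorithm.

**Theorem 1.6.** *MMCC and Rooted MMCC have deterministic polynomial-time $O(\log k/\log\log k)$-approximations. The same holds with $n$ in place of $k$.*

**Outline of the Paper.** Section 2 derives Theorems 1.1–1.4 from Theorem 1.5. Section 3 proves Theorem 1.5, except for a lemma on random tables that is proved in Section 4. Section 5 proves Theorem 1.6. A routine check of the parameters is in Appendix A.

## 2 Hardness of the Routing Problems

We start from two known results. For $g>1$, let $g$-*Gap Set Cover* be the problem of distinguishing instances that have a cover with $a$ sets ("yes") from instances in which every cover has at least $ga$ sets ("no").

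**Theorem 2.1** (Dinur, Guruswami, Khot, and Regev [DGKR05]). *For every constant $g$ there is a constant $B$ such that $g$-Gap Set Cover is NP-hard on $B$-bounded instances.*

This is their hardness result for vertex cover in $f$-uniform hypergraphs, whose gap approaches $f-1$, with vertices read as sets. The bound on the degree is recorded in [GL17, Section 2].

**Theorem 2.2** (Raz and Safra [RS97]; see Dinur and Steurer [DS14] for the sharp constant). *For some constant $\gamma>0$, the problem $(\gamma\log N)$-Gap Set Cover is NP-hard on instances of size $N$.*

When $B$ and $C$ are constants, a good table exists and has constant size, so it can be built into the reduction. Theorem 1.5 then gives a deterministic polynomial-time reduction.

*Proof of Theorem 1.1.* Fix an integer $C\ge2$. Let $g=2C$, take $B$ from Theorem 2.1, and apply Theorem 1.5 with a good table. For the rooted problem, list each hub $a$ times as a depot.

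In a yes-instance the optimum is at most $L$. In a no-instance, any $k$ tours of cost at most $CL$ satisfy $\sum_K\max\{c(K),L\}\le kCL=gkL/2$, so they miss a client. The optimum therefore exceeds $CL$. ∎

*Proof of Theorem 1.2.* Use Theorem 2.2 with $B=N$, $g=\gamma\log N$ and $C=\lfloor g/2\rfloor$, and draw a random table. As above, the optimum is at most $L$ in a yes-instance. In a no-instance it exceeds $CL$ with probability at least $3/4$.

The reduction takes time $2^{\mathrm{polylog}\,N}$. We have $n\ge N$ and
$$\log n\le(\log N)^2\cdot2^{O(\sqrt{\log\log N})}.$$
Hence $C\ge\sqrt{\log n}\,/\,2^{O(\sqrt{\log\log n})}$. ∎

*Proof of Theorem 1.3.* Use Theorem 2.2 with $B=N$, $g=\gamma\log N$, the constant $C=\max\{2,\lceil\sigma\rceil\}$, and a random table. Now $\Gamma=N^{O(1)}$, so the reduction takes polynomial time and $g=\Omega(\log n)$. In a yes-instance $OPT_L\le k$. In a no-instance with a good table, every cover by tours of cost at most $CL$ has more than $gk/(2C)$ tours. ∎

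*Proof of Theorem 1.4.* Fix $g$, take $B$ from Theorem 2.1, let $C=24B^3$, and use a good table. The depots are the hubs and the capacity is $\kappa=6B\tau$. A yes-instance has a solution of cost at most $kL$.

Suppose a no-instance has a solution of cost at most $gkL/2$. Discard tours that serve no client. Each remaining tour has at least two nodes, and so has cost at least $L$ by Observation 3.5 below. By Theorem 1.5, the tours of cost at most $CL$ miss at least $gk\tau/(8B^2)$ clients. Serving these takes at least $gk/(48B^3)$ tours of cost greater than $CL$. Their total cost exceeds $gkL/2$, a contradiction. Thus it is NP-hard to approximate within $g/2$. ∎

## 3 Reducing from Set Cover

Fix $B,C\ge2$ and write $[m]=\{1,\dots,m\}$. We use the following parameters:
$$b=\lceil\sqrt{\log C}\rceil,\qquad h=b\lceil C^{1/b}\rceil,\qquad d=\binom{2h+b}{b},$$
$$\lambda=32(hdB)^2,\qquad q=48B^5\lambda h,\qquad Q=q^b,\qquad \tau=8B^3\lambda^2,$$
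$$T=\tau Q,\qquad L=T+1,\qquad M=CLq^{2h},\qquad X=\mathbb Z_M^d,\qquad\Gamma=q^{8hd}.$$
Appendix A verifies the following.

**Proposition 3.1.** *We have $20B^2|X|Q^{C+1}T^2\le\Gamma\le2^\lambda$ and $\log\Gamma\le C\cdot2^{O(\sqrt{\log C})}\log B$.*

We first choose the directions. For $y\in[q]^b$, let $w(y)\in\mathbb Z^d$ list the values at $y$ of all $d$ monomials of total degree at most $2h$ in $b$ variables. Let $W=\{w(y):y\in[q]^b\}$. This set consists of $Q$ distinct vectors, with coordinates between $1$ and $q^{2h}$.

**Lemma 3.2.** *For each nonempty $W'\subseteq W$ with $|W'|\le C$ there is a set $A(W')\subseteq W$ of size at most $hQ/q$ with the following property. If a sum of vectors from $W$ equals a sum of vectors from $W'$, repetitions allowed, then every term of the first sum is in $A(W')$.*

*Proof.* The real polynomials of degree at most $h$ in $b$ variables form a space of dimension
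$$\binom{h+b}{b}\ge(h/b+1)^b>C.$$
So some nonzero polynomial $P$ in this space vanishes at every $y$ with $w(y)\in W'$. Let $A(W')=\{w(y):P(y)=0\}$. By the Schwartz–Zippel lemma it has at most $hq^{b-1}=hQ/q$ members.

The coefficients of $P^2$ define a linear functional $\varphi$ with $\varphi(w(y))=P(y)^2$. It is nonnegative on $W$ and zero on $W'$. Applying $\varphi$ to the two equal sums shows that it is zero on every term of the first. ∎

Fix one such set $A(W')$ for each $W'$.

A *point* is a pair $p=(y,t)\in X\times[T]$, and $t$ is its *layer*. A *line* is a pair $\ell=(x,w)\in X\times W$. It has *direction* $w$ and contains the points $(x+tw,t)$ for $t\in[T]$. Each point lies on exactly one line of each direction. A *segment* is a line together with a nonempty interval of layers. It contains the points of the line in those layers.

A *table* gives each point $p$ a color $\mathrm{col}(p)\in[B^2]$ and directions $\omega_1(p),\dots,\omega_B(p)\in W$. In a random table all these entries are independent and uniform. A line *stops at $p$ in slot $j$* if it contains $p$ and has direction $\omega_j(p)$.

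We need three more definitions.

- For $A\subseteq W$, an *$A$-chain* consists of lines $\ell_0,\dots,\ell_\lambda$ and points $p_1,\dots,p_\lambda$ in strictly increasing layers. The directions of $\ell_1,\dots,\ell_\lambda$ must lie in $A$. For each $i\in[\lambda]$, the lines $\ell_{i-1}$ and $\ell_i$ must stop at $p_i$ in two different slots. We allow $\ell_{i-1}=\ell_i$.
- For a set $F$ of segments, $\pi_F(p)$ is the fraction of directions $w\in W$ for which some segment in $F$ has direction $w$ and contains $p$.
- A tuple $(F_1,\dots,F_B)$ of sets of segments *misses* $p$ if, for every $j$, no segment in $F_j$ has direction $\omega_j(p)$ and contains $p$.

**Definition 3.3.** A table is *good* if it has the following properties.

**(G1)** There is no $A(W')$-chain for any nonempty $W'\subseteq W$ with $|W'|\le C$.

**(G2)** For every color $i$ and every tuple $(F_1,\dots,F_B)$, the number of missed points of color $i$ is at least
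$$\frac1{2B^2}\sum_{p\in X\times[T]}\ \prod_{j=1}^B\bigl(1-\pi_{F_j}(p)\bigr)\;-\;\lambda\Bigl(1+\sum_{j=1}^B|F_j|\Bigr).$$

**(G3)** Every line stops at no more than $6B\tau$ points.

The next lemma is proved in Section 4.

**Lemma 3.4.** *A random table is good with probability at least $3/4$.*

### 3.1 Constructing the Metric

Let $(U,\mathcal S,a)$ be $B$-bounded and fix a table. Each element shares a set with at most $B(B-1)$ others. We can therefore color $U$ greedily with colors from $[B^2]$ so that the elements of each set have distinct colors. List the sets containing $e$ as $S_1(e),\dots,S_{f(e)}(e)$, where $1\le f(e)\le B$.

We build a directed multigraph $G$ with arc lengths.

- There is one *hub* for each line $\ell$.
- There is one *client* $(e,p)$ for each point $p$ and each element $e$ of color $\mathrm{col}(p)$. Its layer is that of $p$.
- For each set $S$ and line $\ell$ there is a directed cycle, the *track* $(S,\ell)$. It contains the client $(e,p)$ if, for some $j$, we have $S=S_j(e)$ and $\ell$ stops at $p$ in slot $j$. It leaves hub $\ell$, visits its clients in increasing order of layer, and returns to hub $\ell$.

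A track has at most one client in each layer, because the elements of $S$ have distinct colors. A track with no clients is a loop. The client $(e,p)$ lies on exactly $f(e)$ tracks, one for each slot $j\le f(e)$.

Each track has its own arcs, and the *direction* of an arc is the direction of the track's line. The length of an arc is the layer of its head minus the layer of its tail. Here a hub counts as layer $0$ when it is the tail and as layer $L$ when it is the head. Thus all lengths are positive and every track has length $L$.

Let $V$ be the node set of $G$, and define
$$c_{u,v}=\min\{\mathrm{dist}_G(u,v),\,(C+1)L\},\qquad k=a|X|Q.$$
Truncation preserves the triangle inequality. Also $B\le Q\le n\le|X|Q+|U||X|T\le\Gamma(|U|+1)$.

A *lap* is a walk in $G$ from a hub to a hub with no hub in its interior. Layers increase along a lap, so its length is exactly $L$. For the same reason, every closed walk with at least one arc passes through a hub and splits into laps.

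**Observation 3.5.** *A tour with at least two distinct nodes has cost at least $L$. The nodes of any tour $K$ of cost at most $CL$ lie on a closed walk in $G$ with exactly $\max\{c(K),L\}/L$ laps.*

*Proof.* A tour that uses a truncated distance has cost more than $CL$. Otherwise, if it has two distinct nodes, replacing its steps by shortest paths gives a nonempty closed walk of length $c(K)$. A single node lies on a track. ∎

*Proof of Theorem 1.5, part 1.* Take a cover with $a$ sets. For each $S$ in the cover and each line $\ell$, use the track $(S,\ell)$ as a tour. This gives $a$ tours at each hub, each of cost at most $L$.

Given a client $(e,p)$, some $S_j(e)$ is in the cover. The client then lies on the chosen track $(S_j(e),\ell)$, where $\ell$ is the line through $p$ with direction $\omega_j(p)$. The bound on the number of clients per tour is (G3). ∎

### 3.2 Bounding the Coverage of Short Tours

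From now on the table is good. A lap *switches* at a client if it enters and leaves that client on different tracks.

**Lemma 3.6.** *In a closed walk with at most $C$ laps, every lap switches fewer than $\lambda$ times.*

*Proof.* Let the walk have $m\le C$ laps. Say lap $i$ runs from hub $(x_{i-1},w_{i-1})$ to hub $(x_i,w_i)$, with indices taken modulo $m$.

Give the client $(e,(y,t))$ the position $y\in X$. Give the hub $(x,w)$ the position $x$ at the start of a lap and the position $x+Lw$ at the end of a lap. An arc $\xi$ then changes the position by $\mathrm{len}(\xi)\cdot\mathrm{dir}(\xi)$. Hence
$$\sum_{\xi\text{ in lap }i}\mathrm{len}(\xi)\,\mathrm{dir}(\xi)\equiv x_i+Lw_i-x_{i-1}\pmod M.$$
When we add over all laps, the $x_i$ cancel and we get
$$\sum_{\xi}\mathrm{len}(\xi)\,\mathrm{dir}(\xi)\equiv L\sum_{i=1}^m w_i\pmod M.$$
Each side is a sum of $mL$ vectors from $W$, so its coordinates lie between $1$ and $CLq^{2h}=M$. The two sides are therefore equal in $\mathbb Z^d$. By Lemma 3.2, every arc of the walk has its direction in $A(W')$, where $W'=\{w_1,\dots,w_m\}$.

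Suppose some lap switches at least $\lambda$ times. Let $p_1,\dots,p_\lambda$ be the points of its first $\lambda$ switches. Let $\ell_0$ be the line it starts on, and let $\ell_i$ be the line it follows after switch $i$. Different tracks through a client belong to different slots, so $\ell_{i-1}$ and $\ell_i$ stop at $p_i$ in different slots. This is an $A(W')$-chain, contrary to (G1). ∎

A short tour thus consists of a few segments of tracks. We finish by showing that a collection of segments covers little more than a random choice of sets with the same densities would.

*Proof of Theorem 1.5, part 2.* By Observation 3.5, we may replace $\mathcal K$ by closed walks that have at most $C$ laps each and $\Lambda\le gk/2$ laps in total.

Cut every lap at its switches. By Lemma 3.6 this gives at most $\lambda$ pieces per lap. Consider a piece that follows the track $(S,\ell)$ from layer $t_0$ to layer $t_1$. We put into a set $F_S$ the segment of $\ell$ with layers $t_0<t\le\min\{t_1,T\}$, provided this interval is nonempty. The segments from one lap use each layer exactly once. Consequently
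$$\sum_{S}|F_S|\le\lambda\Lambda\qquad\text{and}\qquad\sum_p\sum_S\pi_{F_S}(p)\le\frac{\Lambda T}{Q}\le\frac{ga|X|T}{2}.\tag{1}$$

Fix a point $p$, and choose each set $S$ independently with probability $\pi_{F_S}(p)$. Each uncovered element can be covered by one more set. So the number of chosen sets plus the number of uncovered elements is always at least $ga$. Taking expectations gives
$$\sum_{e\in U}\ \prod_{S\ni e}\bigl(1-\pi_{F_S}(p)\bigr)\ge ga-\sum_S\pi_{F_S}(p).$$
Summing over the $|X|T$ points and using (1), we obtain
$$\sum_{e\in U}\sum_p\ \prod_{S\ni e}\bigl(1-\pi_{F_S}(p)\bigr)\ge\frac{ga|X|T}{2}=\frac{gk\tau}{2}.\tag{2}$$

Now fix an element $e$ and consider the tuple $(F_{S_1(e)},\dots,F_{S_{f(e)}(e)},\emptyset,\dots,\emptyset)$. If a walk visits the client $(e,p)$, it enters on the track belonging to some slot $j$. Then $F_{S_j(e)}$ has a segment through $p$ with direction $\omega_j(p)$. So every missed point $p$ of the same color as $e$ gives a client $(e,p)$ that no walk visits.

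Apply (G2) to each element and add the results. Each $F_S$ is used for at most $B$ elements. By (1) and (2), the number of unvisited clients is at least
$$\frac{gk\tau}{4B^2}-\lambda\bigl(|U|+B\lambda\Lambda\bigr).$$
We have $|U|\le aB\le B\lambda gk/2$ and $\Lambda\le gk/2$. The subtracted term is therefore at most $B\lambda^2gk=gk\tau/(8B^2)$, which leaves at least $gk\tau/(8B^2)$ unvisited clients. ∎

## 4 Random Tables Are Good

It remains to prove Lemma 3.4. We repeatedly use the bound $2^\lambda\ge20B^2|X|Q^{C+1}T^2$ from Proposition 3.1.

*Proof of Lemma 3.4.* We bound the probability that each property fails.

**(G1).** Fix $W'$ and let $A=A(W')$. A possible $A$-chain is specified by the line $\ell_0$, a set of $\lambda$ layers, an ordered pair of different slots for each layer, and the directions of $\ell_1,\dots,\ell_\lambda$. These data determine $p_1,\ell_1,p_2,\ell_2,\dots$ in turn. They form a chain only if $2\lambda$ distinct entries of the table take prescribed values, which has probability $Q^{-2\lambda}$.

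The expected number of $A$-chains is thus at most
$$|X|Q\binom T\lambda\Bigl(\frac{B^2|A|}{Q^2}\Bigr)^\lambda\le|X|Q\Bigl(\frac{\mathrm e\,\tau B^2h}{\lambda q}\Bigr)^\lambda=|X|Q\Bigl(\frac{\mathrm e}6\Bigr)^\lambda\le|X|Q\,2^{-\lambda}.$$
There are at most $Q^C$ choices of $W'$, so (G1) fails with probability at most $1/20$.

**(G2).** Fix a color $i$ and a tuple with $\sum_j|F_j|=s$. A point $p$ has color $i$ and is missed with probability $B^{-2}\prod_j(1-\pi_{F_j}(p))$. These events are independent for different points. Let $Z$ count them and let $\mu=\mathbb E[Z]$. Then
$$\mathbb E[\mathrm e^{-Z}]\le\mathrm e^{-(1-1/\mathrm e)\mu}\le\mathrm e^{-\mu/2},$$
and Markov's inequality gives $\Pr[Z<\mu/2-\lambda(1+s)]\le\mathrm e^{-\lambda(1+s)}$.

There are at most $|X|QT^2$ segments. The number of tuples of total size $s$ is therefore at most $(B|X|QT^2)^s\le(\mathrm e^\lambda/2)^s$. Summing over colors and tuples, (G2) fails with probability at most
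$$B^2\mathrm e^{-\lambda}\sum_{s\ge0}2^{-s}\le1/10.$$

**(G3).** For a fixed line, the number of pairs $(p,j)$ such that it stops at $p$ in slot $j$ is binomial with mean $BT/Q=B\tau$. By the Chernoff bound, it reaches $6B\tau$ with probability at most $2^{-6B\tau}\le2^{-\lambda}$. There are $|X|Q$ lines, so (G3) fails with probability at most $1/20$.

The three failure probabilities add up to at most $1/5$. ∎

This completes the proof of Theorem 1.5.

## 5 An $O(\log k/\log\log k)$-Approximation

Let $\alpha\ge1$ be a constant such that ATSP has a deterministic polynomial-time $\alpha$-approximation [STV20]. Scale the distances to be integers. The case $OPT=0$ is solved by grouping nodes at mutual distance $0$, so assume $OPT\ge1$. We try all powers of two up to $2n\max_{u,v}c_{u,v}$ as a guess $L$ and return the best solution found. It suffices to analyze a guess with $OPT\le L\le2\,OPT$.

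Write $\rho(u,v)=c_{u,v}+c_{v,u}$ for the round-trip distance, which is a symmetric metric. Set
$$\theta=\max\{2,\lceil\sqrt{\log k}\rceil\},\qquad R=\lceil\log_\theta(2\alpha k)\rceil.$$
The algorithm removes balls in the round-trip metric. It stops growing a ball when the cost of touring it no longer grows quickly.

---

**Algorithm 1 (Min-Max Cycle Cover for a guess $L$)**

Input: an asymmetric metric $(V,c)$, an integer $k$, and in the rooted case depots $r_1,\dots,r_k$.

Output: at most $k$ tours covering $V$.

**D1.** Let $H$ be the undirected graph on $V$ with an edge $uv$ whenever $\rho(u,v)\le L$. Set $Y=V$.

**D2.** While $Y\neq\emptyset$, do the following.

- **D2.1.** Choose a *center* $z\in Y$. For $0\le i\le R$, let $Z_i$ be the set of nodes within $i$ edges of $z$ in $H[Y]$. Compute an $\alpha$-approximate tour of $Z_i$, and let $t_i$ be its cost.
- **D2.2.** Choose $i<R$ with $t_{i+1}\le\theta\max\{L,t_i\}$. Call $Z_i$ the *core* of this iteration.
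- **D2.3.** Cut the tour of $Z_{i+1}$ into at most $\max\{1,\lceil t_{i+1}/(2\alpha\theta L)\rceil\}$ paths, each of cost at most $2\alpha\theta L$. Remove $Z_{i+1}$ from $Y$.

**D3.** In the unrooted case, close each path into a tour. In the rooted case, match the paths to distinct vehicles, where a path with center $z$ may go to vehicle $m$ if $\rho(z,r_m)\le RL$. Close each path through its vehicle's depot. Unmatched vehicles stay at their depots.

Abandon the guess if Step D2.2 or the matching fails, or if there are more than $k$ paths.

---

In Step D2.3, the paths are obtained by dividing $[0,t_{i+1}]$ into intervals of length at most $2\alpha\theta L$ and grouping the nodes by their distance along the tour.

Fix an optimal solution and assign every node to one optimal tour containing it. This partitions $V$ into sets $V_1,\dots,V_k$, some possibly empty. Any two nodes on a tour of cost at most $L$ are adjacent in $H$. Hence each $V_m$ is a clique in $H$, and in the rooted case so is $V_m\cup\{r_m\}$.

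**Lemma 5.1.** *If $H[Z]$ is connected and $Z$ meets exactly $j$ of the sets $V_m$, then $Z$ has a tour of cost at most $2jL$.*

*Proof.* Shortcut the $m$-th optimal tour to $V_m\cap Z$ for each of these $j$ sets. This costs at most $jL$ in total. Some $j-1$ edges of $H[Z]$ connect the resulting tours. Adding both orientations of these edges costs at most $(j-1)L$ and gives a connected Eulerian multigraph on $Z$. Shortcut an Euler tour of it. ∎

**Lemma 5.2.** *Step D2.2 always succeeds. The algorithm produces at most $k$ paths, and in the rooted case the required matching exists.*

*Proof.* If Step D2.2 failed, we would have $t_R>\theta^RL\ge2\alpha kL$. This contradicts Lemma 5.1.

Consider an iteration whose core $Z_i$ meets $j\ge1$ of the sets $V_m$. By Lemma 5.1,
$$t_{i+1}\le\theta\max\{L,2\alpha jL\}=2\alpha\theta jL,$$
so the iteration produces at most $j$ paths. Assign them to distinct indices $m$ for which $V_m$ meets the core.

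Each such $V_m$ is a clique, so $V_m\cap Y\subseteq Z_{i+1}$, and $V_m$ meets no later core. Thus no index is used twice, and there are at most $k$ paths. In the rooted case, $r_m$ is at round-trip distance at most $L$ from a node of the core. Hence $\rho(z,r_m)\le(i+1)L\le RL$, and our assignment is a valid matching. ∎

*Proof of Theorem 1.6.* Every node of a path with center $z$ is at round-trip distance at most $RL$ from $z$. In the rooted case, so is the depot matched to the path. Closing a path therefore adds at most $4RL$, and every tour costs at most
$$(2\alpha\theta+4R)\,L=O\Bigl(\frac{\log k}{\log\log k}\Bigr)\cdot OPT.$$
At most $n$ of the sets $V_m$ are nonempty, so we may also use $n$ in place of $k$ when defining $\theta$ and $R$. ∎

## 6 Conclusion

We have shown that the constant-factor approximations for ATSP and for symmetric Min-Max Cycle Cover have no common extension unless $\mathsf P=\mathsf{NP}$. The same is true for multi-depot capacitated routing. In both cases the hardness comes from requiring each vehicle to return to its own starting point.

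Our bounds for Fleet Minimization match up to a constant, but those for MMCC do not. The best ratio lies between $(\log n)^{1/2-o(1)}$ and $O(\log n/\log\log n)$, and the main remaining question is to determine the exponent. It would also be interesting to derandomize Theorems 1.2 and 1.3, for which an explicit construction of good tables would suffice.

## A Checking the Parameters

*Proof of Proposition 3.1.* Since $C\ge2$, we have $h\ge2b\ge2$ and $d\ge2h+1\ge5$. Also $d\ge\binom{h+b}b>C$, so $C+1\le d\le q$.

From $\tau\le q^2$ we get $T\le q^{b+2}$ and $L\le q^{b+3}$. Hence $M\le q^{2h+b+4}\le q^{5h}$ and $|X|\le q^{5hd}$. Each of $20B^2$, $Q^{C+1}$ and $T^2$ is at most $q^{hd}$. Multiplying these bounds gives
$$20B^2|X|Q^{C+1}T^2\le q^{8hd}=\Gamma.$$

Let $z=hdB\ge20$. Then $q=1536B^5hz^2\le2^{11}z^7$, so $\log q\le11+7\log z\le8z$. Therefore
$$\log\Gamma=8hd\log q\le4z\cdot8z=\lambda.$$

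Finally, $C^{1/b}\le2^{\sqrt{\log C}}$ gives $h=2^{O(\sqrt{\log C})}$, and
$$d\le\Bigl(\frac{\mathrm e(2h+b)}b\Bigr)^b\le\bigl(5\mathrm e\,C^{1/b}\bigr)^b=C\cdot2^{O(\sqrt{\log C})}.$$
Thus $\log q=O(\log C+\log B)$, and $\log\Gamma=8hd\log q\le C\cdot2^{O(\sqrt{\log C})}\log B$. ∎
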